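# The non-linear Plateau problem in complete Riemannian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the Plateau problem with outer barrier for special Lagrangian curvature, smoothly up to the boundary, in every complete Riemannian manifold and for the optimal range of angles. We also solve it for every convex curvature function in every Hadamard manifold. For Gaussian curvature in dimension at least 3, we show that it can fail in a hyperbolic manifold.

## 1 - Introduction.

Let $M^{n+1}$ be a complete Riemannian manifold, with $n\geq2$, and let $\kappa:M\to(0,\infty)$ be smooth. By a **hypersurface** we mean an immersion, smooth up to the boundary, of a compact connected $n$-manifold $S$ with $\partial S\neq\emptyset$. It is **locally strictly convex** (LSC) if it has a unit normal $N$ whose shape operator $A=\nabla N$ is positive definite. Its **special Lagrangian curvature** $R_\theta$, introduced by Smith [13], is the number $r>0$ determined by the principal curvatures $\lambda_i$ through
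$$\sum_{i=1}^n\arctan(\lambda_i/r)=\theta.$$
Thus $R_{\pi/2}^2=\det A$ when $n=2$, and $R_\pi^2=\det A/\operatorname{tr}A$ when $n=3$.

We say that $\Sigma$ is **bounded by** $\hat\Sigma$ if it is obtained by pushing $\hat\Sigma$ inwards through LSC hypersurfaces with fixed boundary (see Section 3). In particular, the two have the same boundary and are isotopic through LSC immersions.

**Theorem 1.1**

*Let $\theta\in[(n-1)\pi/2,n\pi/2)$. Let $\hat\Sigma$ be an LSC hypersurface in $M$ with $R_\theta(\hat\Sigma)\geq\kappa$. Then there is an LSC hypersurface $\Sigma$, smooth up to the boundary and bounded by $\hat\Sigma$, such that $R_\theta(\Sigma)=\kappa$.*

*Remark:* Theorem 1.1 of Smith's paper [14] assumes non-positive sectional curvature and gives a solution which is Lipschitz up to the boundary. It allows barriers in a weak sense, whereas ours are smooth, as in [16]. For $n=2$, our theorem prescribes extrinsic curvature in any complete 3-manifold (compare Labourie [5]).

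Theorem 1.1 is a case of a result for general convex curvature functions $K$, which are defined in Section 2. Set
$$\omega_K(r)=K(1,\dots,1,r^2).$$

**Theorem 1.2**

*Let $K$ be a convex curvature function, and let $\hat\Sigma$ be an LSC hypersurface in $M$ with $K(\hat\Sigma)\geq\kappa$. Suppose that one of the following holds:*

*(a) $M$ carries a smooth strictly convex function (for example, $M$ is a Hadamard manifold);*

*(b) $\omega_K(r)=o(r)$ as $r\to0$; or*

*(c) $K$ is tame, in the sense of Section 2.*

*Then there is an LSC hypersurface $\Sigma$, smooth up to the boundary and bounded by $\hat\Sigma$, such that $K(\Sigma)=\kappa$.*

*Remark:* The Euclidean theory is due to Guan and Spruck [2], [3], Trudinger and Wang [18], and Sheng, Urbas and Wang [12]. The strongest earlier result in curved spaces known to us is Theorem 1.1 of Smith's paper [16], which builds on [15]. It assumes that:

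- $M$ is a Hadamard manifold and $K(\hat\Sigma)>\kappa$;
- $\partial\hat\Sigma$ has no self-tangencies; and
- $\hat\Sigma$ lies in a ball of radius $R$ on which $\kappa<\mu_\infty(K)/R$, for a certain invariant $\mu_\infty(K)$.

Smith asks there how far the last condition is necessary. Case (a) removes it, together with the strict inequality and the condition on the boundary.

Neither the range of angles in Theorem 1.1 nor the exponent in (b) can be improved.

**Theorem 1.3**

*(i) For each $\theta\in(0,(n-1)\pi/2)$, the conclusion of Theorem 1.1 fails for some $\hat\Sigma\subseteq\mathbb R^{n+1}$ and some constant $\kappa<R_\theta(\hat\Sigma)$.*

*(ii) If $\int_0^1dr/\omega_K(r)<\infty$, the conclusion of Theorem 1.2 fails for some $\hat\Sigma$ in the hyperbolic manifold $\mathbb H^{n+1}/\mathbb Z$ and some constant $\kappa<K(\hat\Sigma)$.*

*Remark:* Let $Q_k=(\sigma_n/\sigma_{n-k})^{1/k}$, where the $\sigma_j$ are the elementary symmetric functions. Then $\omega_{Q_k}(r)$ is comparable to $r^{2/k}$, and $Q_2$ is tame. Hence the problem for $Q_k$ is solvable in all complete manifolds if and only if $k\leq2$. The same threshold governs Lu's interior estimates for Hessian quotient equations [8] (see also [7]).

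*Remark:* One case remains open. In manifolds with no strictly convex function, we do not treat those non-tame $K$ for which $\int_0^1dr/\omega_K=\infty$ but $\omega_K\neq o(r)$.

We replace the Perron method of [14] and the degree theory of [16] by a curvature flow with fixed boundary. Flows were used for other boundary problems by Schnürer and Smoczyk [11]. There are three main new points:

- an elementary inequality for curvature functions (Lemma 2.1), which removes the condition on $\mu_\infty$;
- uniform control near the boundary of any inward deformation (Lemma 4.1); and
- a bound on the size of the parallel hypersurfaces (Lemma 7.2), which stands in for a convex function.

Several other ideas are borrowed. The boundary estimates use barriers in the manner of [1] and [3], and Trudinger's argument [17] for the double normal derivative. The speed estimate is a local form of Tso's [19], and Proposition 7.1 follows [12]. Lemma 4.2 is a variant of the main lemma of [18] and of Lemma 5.1 of [14]. The tame case is inspired by the Legendrian lifts of [13] and the Jacobi inequalities of [8] and [10]. Theorem 1.3(ii) adapts Pogorelov's singular solutions [9].

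Sections 2 to 4 contain the algebraic and geometric preliminaries. Section 5 gives the boundary estimates, Section 6 solves a regularised problem, and Section 7 gives interior estimates independent of the regularisation. Theorems 1.1 and 1.2 are proved in Section 8, and Theorem 1.3 in Section 9.

## 2 - Convex Curvature Functions.

A **convex curvature function** is a symmetric function $K$ on $(0,\infty)^n$ which is smooth, positive, concave and homogeneous of degree 1, has positive partial derivatives, and extends continuously by zero to the boundary. We also regard $K$ as a function of positive definite symmetric matrices.

The $Q_k$ are examples. So is $R_\theta$ for $\theta\geq(n-1)\pi/2$. Indeed, the set $\{R_\theta\geq1\}$ is convex because $\arctan$ is concave on $(0,\infty)$, and $\sum\arctan(\lambda_i/r)<(n-1)\pi/2$ whenever some $\lambda_i$ vanishes.

Let $A$ be diagonal, with eigenvalues $\lambda_1\geq\dots\geq\lambda_n>0$. Then $F=DK_A$ is diagonal, with entries $F_i$. We write
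$$\mathcal T=\sum F_i,\qquad\mathcal A=\sum F_i\lambda_i^2.$$
The following facts are standard (see Section 2 of [16]). For $B$ positive definite and $Z$ symmetric,
$$0<F_1\leq\dots\leq F_n,\qquad\sum F_i\lambda_i=K(A),\qquad\operatorname{tr}(FB)\geq K(B),\tag{2.1}$$
$$-D^2K_A(Z,Z)\geq\sum_{\lambda_i\neq\lambda_j}\frac{F_j-F_i}{\lambda_i-\lambda_j}Z_{ij}^2\geq0.\tag{2.2}$$
In particular $\mathcal T\geq K(\mathrm{Id})$, $\lambda_n\leq K(A)/K(\mathrm{Id})\leq\operatorname{tr}A/n$, and
$$K(A)\lambda_1-\mathcal A=\sum F_i\lambda_i(\lambda_1-\lambda_i)\geq\frac{\mathcal T}{n}\lambda_n(\lambda_1-\lambda_n).\tag{2.3}$$

For $\epsilon\in[0,1]$, let $K_\epsilon(A)$ be the unique $r>0$ such that $K(A-\epsilon r\,\mathrm{Id})=r$. This is again a convex curvature function, since $\{K_\epsilon\geq1\}=\{K\geq1\}+\epsilon\,\mathrm{Id}$. It is strictly decreasing in $\epsilon$, and $K_0=K$. Writing $A'=A-\epsilon K_\epsilon(A)\mathrm{Id}$ and $\gamma=(1+\epsilon\operatorname{tr}DK_{A'})^{-1}$, we have
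$$D(K_\epsilon)_A=\gamma\,DK_{A'},\qquad D^2(K_\epsilon)_A=\gamma\,D^2K_{A'}\ \text{ on }\ker DK_{A'}.\tag{2.4}$$
From now on $F$, $\mathcal T$ and $\mathcal A$ refer to $K_\epsilon$. Note that $\mathcal T$ has a positive lower bound independent of $\epsilon$. For $\epsilon>0$,
$$A\geq\epsilon K_\epsilon(A)\,\mathrm{Id},\qquad\mathcal T\leq1/\epsilon.\tag{2.5}$$

**Lemma 2.1**

*For all $\eta,k>0$ there is $\Lambda$ such that, whenever $\epsilon\in[0,1]$ and $K_\epsilon(A)\leq k$,*
$$\sum_{\lambda_i\geq\Lambda}F_i\lambda_i\leq\eta\mathcal T,\qquad\text{and hence}\qquad\mathcal A\leq k\Lambda+\eta\mathcal T\lambda_1.$$

**Proof:** By homogeneity and (2.4), it suffices to consider $\epsilon=0$ and $K(A)=1$. Suppose that the first inequality fails for a sequence $\lambda^m$, with $\Lambda=m$. Its left side is at most 1, so $\mathcal T^m\leq1/\eta$, and we may assume that $F_i^m\to a_i$. By (2.1), $K(\mu)\leq\sum a_i\mu_i$ for all $\mu$.

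Let $I=\{i:a_i>0\}$. For $i\in I$, the sequence $\lambda_i^m\leq1/F_i^m$ is bounded. Therefore
$$1=K(\lambda^m)\leq\sum_{i\in I}a_i\lambda_i^m=\sum_{i\in I}F_i^m\lambda_i^m+o(1),$$
and so $\sum_{i\notin I}F_i^m\lambda_i^m\to0$. For large $m$ this sum includes every index with $\lambda_i^m\geq m$, and so exceeds $\eta K(\mathrm{Id})$. This is a contradiction. $\square$

We call $K$ **tame** if there is $c>0$ such that, whenever $K(A)=1$ and $\lambda_n\leq c$:

(T1) $F_i(1+\lambda_i^2)\geq cF_j(1+\lambda_j^2)$ for all $i,j$; and

(T2) $-D^2K_A(Z,Z)\geq\lambda_1^{-1}\sum_iF_iZ_{1i}^2$ for all $Z\in\ker DK_A$.

By (2.4), the $K_\epsilon$ are then tame, with a constant independent of $\epsilon$.

**Lemma 2.2**

*$R_\theta$ is tame for $\theta\in[(n-1)\pi/2,n\pi/2)$, and so is $Q_2$.*

**Proof:** Let $R_\theta(A)=1$, so that $\lambda_1\geq1$. For some $\gamma>0$ we have $F_i=\gamma/(1+\lambda_i^2)$, which gives (T1). On $\ker DK_A$,
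$$-D^2K_A(Z,Z)=\gamma\sum_{i,j}\frac{(\lambda_i+\lambda_j)Z_{ij}^2}{(1+\lambda_i^2)(1+\lambda_j^2)}\geq\frac{2\lambda_1}{1+\lambda_1^2}\sum_iF_iZ_{1i}^2,$$
which gives (T2).

Now let $Q_2(A)=1$ and $\mu_i=1/\lambda_i$, so that $\sigma_2(\mu)=1$. Then $2F_i(1+\lambda_i^2)=(1+\mu_i^2)\sum_{j\neq i}\mu_j$. With $s=\sum_{j<n}\mu_j$, we have $\mu_ns\leq1\leq\mu_ns+s^2$. When $\mu_n$ is large, each $F_i(1+\lambda_i^2)$ is therefore comparable to $\mu_n$, which gives (T1).

For (T2), let $A_t=A^{1/2}\exp(tA^{-1/2}ZA^{-1/2})A^{1/2}$. The function $\sigma_2(A_t^{-1})$ is a positive combination of exponentials in $t$, and so is convex. If $Z\in\ker DK_A$, then $Q_2(A_t)$ is thus maximal at $t=0$. Hence $-D^2K_A(Z,Z)\geq\operatorname{tr}(FZA^{-1}Z)$, and (T2) follows. $\square$

## 3 - Descents.

We identify immersions which differ by a diffeomorphism of $S$ fixing $\partial S$ pointwise. A **descent** is a piecewise smooth path $\Sigma_t=(S,X_t)$ of LSC hypersurfaces, constant on $\partial S$, whose inward speed $v=-\langle\partial_tX,N\rangle$ is non-negative. We parametrise it so that $\partial_tX=-vN$. We say that $\Sigma$ is **bounded by** $\hat\Sigma=(S,\hat X)$ if a descent leads from $\hat\Sigma$ to $\Sigma$.

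We write $\overline\nabla$ and $\nabla$ for the connections of $M$ and of the hypersurface, and $\nu$ for the inward unit conormal along $\partial S$. Functions on $M$ are identified with their pull-backs to $S$. Hats refer to $\hat\Sigma$.

**Lemma 3.1**

*Along any descent from $\hat\Sigma$:*

*(i) the induced metric is non-increasing, so $\Sigma_t$ stays in a compact set $\Omega$ depending only on $\hat\Sigma$;*

*(ii) on $\partial S$ we have $\hat N=\cos\alpha\,N-\sin\alpha\,\nu$, where $\alpha\in[0,\pi)$ is non-decreasing in $t$.*

**Proof:** We have $\partial_tg=-2v\langle A\cdot,\cdot\rangle$. The distance to $\partial S$ therefore does not increase, and (i) follows by completeness.

On $\partial S$ we have $\partial_tN=\nabla v=(\partial_\nu v)\nu$, with $\partial_\nu v\geq0$. The frame $(N,\nu)$ thus rotates monotonically in the normal plane of the boundary. The angle cannot reach $\pi$, since $N=-\hat N$ would make $A$ negative definite on $T\partial S$. $\square$

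Let $h=\min_\Omega\kappa/K(\mathrm{Id})$. We call a descent **admissible** if $\operatorname{tr}A\geq h$ throughout. Any hypersurface in $\Omega$ with $K\geq\kappa$ satisfies $\operatorname{tr}A\geq2h$.

Let $\Sigma$ be LSC, and let $f$ be $C^1$-small and vanish on $\partial S$. The **graph** $\Sigma_f$ is the immersion $\exp(-fN)$. Its second fundamental form is
$$\varrho\,(\nabla^2f+b),\tag{3.1}$$
where the scalar $\varrho>0$, the tensor $b$ and the induced metric depend smoothly on the 1-jet of $f$. At the zero jet they equal $1$, $A$ and $g$.

Now suppose that $f\geq0$, and that $\Sigma$ and $\Sigma_f$ are LSC with mean curvature at least $2h$. By (3.1), $(\Sigma_{sf})_{s\in[0,1]}$ is an admissible descent, provided that $\|f\|_{C^1}$ is small in terms of $\Sigma$, of $\|f\|_{C^2}$, and of a lower bound for the principal curvatures of $\Sigma_f$. We call it a **linear descent**.

## 4 - Local Geometry.

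In Sections 4 to 7 we assume that $K(\hat\Sigma)>\kappa$, and we fix $\epsilon_0\in(0,1]$ with $K_{\epsilon_0}(\hat\Sigma)>\kappa$. Unless stated otherwise, positive constants $c$ and $C$ depend only on $M$, $K$, $\kappa$ and $\hat\Sigma$.

For nearby points $o,x\in M$, let $\xi_o(x)=-\exp_x^{-1}(o)$. On a hypersurface, set $u_o=\langle\xi_o,N\rangle$.

**Lemma 4.1**

*For each $p\in\partial S$ there are a ball $W$ about $\hat X(p)$, a point $o\in W$, strictly convex functions $\phi$ and $\ell$ on $W$, constants $a,\delta,c>0$, and a compact neighbourhood $G$ of $p$ in $\partial S$, embedded by $\hat X$, with the following properties. We have $\ell(p)=0$, $\phi=0$ on $G$, and*
$$K_{\epsilon_0}\big(\overline\nabla^2\phi|_P-a\,\mathrm{Id}\big)\geq\kappa|\overline\nabla\phi|\tag{4.1}$$
*for every tangent hyperplane $P$ over $W$. Moreover, along any descent from $\hat\Sigma$ there is an isotopy of compact domains $U_t\subseteq S$, with $U_t\cap\partial S=G$ and $X_t(U_t)\subseteq W$, such that:*

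*(i) $\ell=-\delta$ on the frontier $E_t$ of $U_t$ in $S$; and*

*(ii) $\phi\leq0$ and $u_o\geq2c$ on $U_t$.*

**Proof:** *The data.* Extend a small embedded piece of $\hat\Sigma$ about $p$ beyond the boundary. Let $\rho$ be the signed distance to this piece, increasing along $\hat N$, and let $\phi=\rho+b\rho^2$, with $2b$ larger than the principal curvatures at $p$. At $p$ we have $\overline\nabla^2\phi=\hat A\oplus2b$. The eigenvalues of its restriction to any hyperplane dominate those of $\hat A$. For small $a$ and $W$, we thus obtain (4.1) and $\overline\nabla^2\phi\geq2a$.

In normal coordinates $x$ at $\hat X(p)$, let $z=\langle x,\hat N(p)\rangle$ and $\ell=z+a|x|^2/10$. After shrinking $W$, we have $a/10\leq\overline\nabla^2\ell\leq3a/10$. Since $\phi\geq z+a|x|^2$, for small $\delta$ the set $\{\phi\leq0,\ \ell\geq-\delta\}$ is compactly contained in $W'=\{|x|^2<2\delta/a\}$.

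The function $\ell$ has a non-degenerate maximum at $p$ on the extended hypersurface. For small $\delta$, the component $U_0$ of $\{\ell\geq-\delta\}$ in $S$ containing $p$ is therefore a half-ball. Its frontier $E_0$ is an $(n-1)$-disc, transverse to $\partial S$, with the same boundary as the disc $G=U_0\cap\partial S$.

Choose a point $o_1$ of the extension, beyond the boundary, with $|o_1|<\delta/20$. Add to $\phi$ a small non-negative bump which is positive at $o_1$ and vanishes near $\hat X(U_0)$. This gives a strictly convex function $\phi_1\geq\phi$. Choose a closed ball
$$O\subseteq\{\phi<0<\phi_1\}\cap\{|x|<\delta/10\},$$
and let $o$ be its centre. For $o'\in O$ and $x\in W'$ with $\ell(x)\leq-\delta$, Taylor's formula gives
$$-\langle\xi_{o'},\overline\nabla\ell\rangle(x)\geq\ell(o')+\delta-\tfrac{3a}{20}\operatorname{dist}(x,o')^2\geq\delta-\tfrac{\delta}{10}-\tfrac{9\delta}{20}>0.\tag{4.2}$$
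By convexity of $\phi$, we also have $\langle\xi_{o'},\hat N\rangle>0$ on $U_0$.

*The isotopy.* Let $f_t=\ell\circ X_t$. As long as $\nabla f_t\neq0$ on $E_t$, we transport $U_t$ by a vector field equal to $-\partial_tf_t\,\nabla f_t/|\nabla f_t|^2$ near $E_t$ and vanishing on $\partial S$. This is possible because $v=0$ on $\partial S$. It preserves (i) and the equality $U_t\cap\partial S=G$.

Suppose that this has been done for $t<t_1$, with $X_t(U_t)\subseteq W'$ and with $u_{o'}>0$ on $U_t$ for all $o'\in O$. We show that all these conditions persist at $t_1$. They are open, so they then hold throughout the descent.

First, $\ell\geq-\delta$ on $U_t$. Indeed, a minimum with $\ell<-\delta$ is interior, so $\overline\nabla\ell=\beta N$ there. By (4.2), $\beta<0$, and so $\partial_tf_t=-\beta v\geq0$. The minimum therefore cannot fall below $-\delta$.

Second, $\phi_1\leq0$ on $U_t$. Indeed, a positive maximum does not lie on $G$. At such a point $\overline\nabla\phi_1+b'\overline\nabla\ell=\beta N$, where $b'\geq0$, and $b'=0$ if the point is not on $E_t$. The second derivative test gives $\overline\nabla^2\phi_1+b'\overline\nabla^2\ell\leq\beta A$ on $TE_t$, or on $TS$ at an interior point. Thus $\beta>0$. The derivative of $\phi_1$ along the isotopy is then $-\beta v\leq0$, so the maximum cannot become positive.

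It follows that $X_t(U_t)$ stays in a fixed compact subset of $W'$, and avoids $O$.

Third, $|\nabla f_t|$ is bounded below on $E_t$ as $t\to t_1$. Otherwise, points of the $E_t$ accumulate at a critical point $q$ of $f_{t_1}$. By (4.2), $\overline\nabla\ell=\beta N$ at $q$ with $\beta<0$, so $\nabla^2f_{t_1}=\overline\nabla^2\ell-\beta A>0$. Hence $f_t>-\delta$ on an arbitrarily small sphere about $q$, for $t$ near $t_1$. Being connected, some $E_t$ lies inside this sphere. This is impossible, since $E_t$ contains the fixed set $\partial G$, which has at least two points. The isotopy therefore extends to $t_1$.

Finally, suppose that $u_{o'}$, which is non-negative on $U_{t_1}$, vanishes at some point. There $\xi=\xi_{o'}$ is non-zero and tangent to the hypersurface. Since $\overline\nabla_\xi\xi=\xi$,
$$\nabla_{-\xi}u_{o'}=-\langle A\xi,\xi\rangle<0.$$
But $-\xi$ points into $U_{t_1}$. On $E_{t_1}$ this follows from (4.2). On $G$ it follows from $0<\langle\xi,\hat N\rangle=-\sin\alpha\,\langle\xi,\nu\rangle$. This contradicts $u_{o'}\geq0$.

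We conclude that $u_{o'}>0$ for all $o'\in O$. At any point of $U_t$, take $o'=\exp(-\xi_o+2cN)$. For small $c$ this lies in $O$, and so $u_o\geq2c$. $\square$

We call the $U_t$ **caps**. We fix finitely many, such that the sets $G'=G\cap\{\ell>-\delta/4\}$ cover $\partial S$. There is then $r>0$ such that every point within intrinsic distance $r$ of $\partial S$ lies in one of the caps, and satisfies $\ell\geq-\delta/2$ for that cap.

Away from the boundary, we use the following lemma. Here $d$ denotes intrinsic distance.

**Lemma 4.2**

*Given $\epsilon'>0$, there are $r_0\in(0,r/2)$ and $c>0$ with the following property. If $\Sigma\subseteq\Omega$ satisfies $A\geq\epsilon'$, and if $d(q,\partial S)\geq r/2$ and $d(q,q')\leq r_0$, then*
$$\operatorname{dist}(X(q),X(q'))\geq u_{X(q')}(q)\geq c\,d(q,q')^2.$$

**Proof:** The first inequality is immediate. Take normal coordinates at $X(q)$. On an intrinsic ball of small fixed radius $r_1$ about $q$, the Euclidean shape operator is at least $\epsilon'/2$. We work with the Euclidean metric.

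Let $f=-\langle X,N(q)\rangle$, so that $f(q')=u_{X(q')}(q)$. Let $\vartheta$ be the angle between the normal and $N(q)$. The critical points of $f$ are non-degenerate minima, where $\vartheta=0$, and non-degenerate maxima, where $\vartheta=\pi$. Along a unit speed gradient line leaving $q$, we have
$$f'=\sin\vartheta,\qquad\vartheta'\geq\epsilon'/2,\qquad0<\vartheta<\pi.$$
After length $\sigma$, therefore, $f\geq\epsilon'\sigma^2/4\pi$.

Fix $\delta'>0$ so small that $f\leq\delta'$ forces $\sigma\leq r_1/4$. Each line either crosses the level $\delta'$, or ends at a local maximum no higher than $\delta'$. Crossing is an open condition on the line, and so is ending at a given maximum. The lines form a connected $(n-1)$-sphere, so either all cross or all end at the same maximum. In the second case $S$ would be a closed sphere, which is excluded.

Up to the level $\delta'$, the lines thus fill a disc whose boundary lies in $\{f=\delta'\}$. This disc contains the intrinsic ball of radius $\delta'/2$ about $q$, and the lemma follows. $\square$

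**Lemma 4.3**

*Let $(\Sigma_t)_{t\geq0}$ start at $\hat\Sigma$ and be an admissible descent on each compact interval. Suppose that, along a sequence $t_j\to\infty$, we have $A\geq c$, $\operatorname{tr}A\geq2h$, and uniform bounds on $A$ and on each of its derivatives. Then $\Sigma_{t_j}$ converges smoothly to an LSC hypersurface $\Sigma$. For every $t$, an admissible descent leads from $\Sigma_t$ to $\Sigma$.*

**Proof:** By the curvature bounds and Lemma 4.1, the $\Sigma_{t_j}$ have uniformly bounded geometry up to the boundary. Area decreases at the rate $\int v\operatorname{tr}A\geq h\int v$. The volume $\eta_j$ swept out after time $t_j$ therefore tends to $0$.

Fix $j$ large. For $t\geq t_j$, as long as $\Sigma_t$ is the graph over $\Sigma_{t_j}$ of a $C^1$-small function $f_t$, this function is non-negative and non-decreasing in $t$. It satisfies $\int f_t\leq2\eta_j$ and, by (3.1), $\nabla^2f_t\geq-C$.

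The integral bound makes $\sup f_t$ small. Next, follow the geodesic leaving a point in the direction of $\nabla f_t$ for length $|\nabla f_t|/2C$. Since $f_t$ increases along it, this geodesic does not reach $\partial S$. We obtain $|\nabla f_t|^2\leq4C\sup f_t$.

By continuity, $\Sigma_t$ is thus a $C^1$-small graph for all $t\geq t_j$. The functions $f_{t_k}$ increase and are bounded in every $C^m$, so they converge smoothly to some $f_\infty$. For large $k$, the segment from $f_{t_k}$ to $f_\infty$ is an admissible descent. $\square$

## 5 - Estimates Along the Boundary.

For $\epsilon\in(0,\epsilon_0]$, we consider descents which solve
$$\partial_tX=-vN,\qquad v=K_\epsilon(A)-\kappa\geq0,\tag{5.1}$$
and whose initial hypersurface is bounded by $\hat\Sigma$. On $\partial S$ we then have $K_\epsilon(A)=\kappa$. Hypersurfaces with $K_\epsilon=\kappa$ are the stationary solutions.

Let $\mathcal L=\operatorname{tr}(F\nabla^2)-\partial_t$. We use the standard formulae $\partial_tN=\nabla v$ and $\partial_tA=\nabla^2v+vA^2+O(v)$, the Codazzi equation, and Simons' identity. For a function $\varphi$ and a vector field $Y$ on $M$, they give
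$$\mathcal L\varphi=\operatorname{tr}(F\overline\nabla^2\varphi)-\kappa\langle\overline\nabla\varphi,N\rangle,\qquad\mathcal LN=-\mathcal AN+O(\mathcal T),\tag{5.2}$$
$$\mathcal L\langle Y,N\rangle=-\mathcal A\langle Y,N\rangle+O(\mathcal T+K_\epsilon),\qquad\mathcal Lv=-(\mathcal A+O(\mathcal T))v.\tag{5.3}$$
In a principal frame at a point where $\lambda_1\geq1$, they also give
$$(\mathcal LA)_{11}=\kappa\lambda_1^2-\mathcal A\lambda_1+\mathcal Q+O(\mathcal T\lambda_1),\qquad\mathcal Q=-D^2K_\epsilon(\nabla_1A,\nabla_1A)\geq0.\tag{5.4}$$
Subscripts on functions denote derivatives in a principal frame.

In this section the solution is defined on $[0,T]$ and satisfies $v\leq V$, and we fix $\tau\in(0,T]$. Constants may depend on $V$ and $\tau$, but not on $\epsilon$ or $T$.

**Lemma 5.1**

*Consider a cap. Let $Y$ be a vector field and $\chi\geq0$ a function on $W$, both bounded in $C^2$ by $C$, and let $w=\langle Y,N\rangle-\chi$. Suppose that $w\geq0$ on $G\times[0,T]$, and that $w(q_0,t_0)=0$, where $q_0\in G'$ and $t_0\geq\tau$. Then $\partial_\nu w(q_0,t_0)\geq-C'$.*

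**Proof:** Let $u=u_o$ and $\mathcal L'=\mathcal L+2u^{-1}\sum F_iu_i\nabla_i$. Since $\chi\geq0$, (5.3) gives
$$\mathcal L'(w/u)=u^{-2}(u\mathcal Lw-w\mathcal Lu)\leq C\mathcal T.$$
We have $|u_i|\leq C(1+\lambda_i)$ and $\sum F_i\lambda_i\leq C$. The function $\psi=\operatorname{dist}(\cdot,X(q_0))^2+t_0-t$ therefore satisfies $|\mathcal L'\psi|\leq C\mathcal T$.

By (2.1), (4.1) and (5.2), $\mathcal L\phi\geq a\mathcal T$. Hence, for $\mu>0$,
$$\mathcal L'e^{\mu\phi}\geq\mu e^{\mu\phi}\Big(a\mathcal T+\mu\sum F_i\phi_i^2-C\sum F_i(1+\lambda_i)|\phi_i|\Big).$$
By Lemma 2.1, the last term in the bracket is at most $C\eta\mathcal T+C(1+\Lambda)\sum F_i|\phi_i|$ in absolute value. Choosing $\eta$ small and then $\mu$ large, the Cauchy–Schwarz inequality gives $\mathcal L'e^{\mu\phi}\geq c\mathcal T$.

On $\{(q,t):q\in U_t,\ t_0-\tau\leq t\leq t_0\}$, consider
$$\Theta=w/u+C_1\psi+C_2(1-e^{\mu\phi}).$$
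On $E_t$, and at time $t_0-\tau$, the function $\psi$ has a positive lower bound. For $C_1$ large, $\Theta$ is therefore non-negative on the parabolic boundary. For $C_2$ large, $\mathcal L'\Theta<0$. By the maximum principle, $\Theta\geq0$. Since $\Theta(q_0,t_0)=0$, we have $\partial_\nu\Theta\geq0$ there, and the lemma follows. $\square$

**Proposition 5.2**

*We have $|A|\leq C$ on $\partial S\times[\tau,T]$, where $C$ may also depend on the maximum of $|A|$ over $\partial S\times[0,\tau]$. For stationary solutions, $C$ depends only on $M$, $K$, $\kappa$ and $\hat\Sigma$.*

**Proof:** The restriction $B$ of $A$ to $T\partial S$ is bounded, since the boundary is fixed. Apply Lemma 5.1 with $\chi=0$ to $\pm Y$, where $Y$ is tangent to $\hat X(G)$. This bounds the mixed terms $\langle A\nu,Y\rangle$ for $t\geq\tau$. It remains to bound $A_{\nu\nu}$.

Let $\mathcal C_\epsilon$ be the set of positive definite matrices $B'$ of size $n-1$ such that $K_\epsilon(B'\oplus R)>1$ for some $R$. It is open, convex and stable under adding non-negative matrices, and $\mathcal C_\epsilon=\mathcal C_0+\epsilon\,\mathrm{Id}$. Define
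$$m=\sup\{s:B-s\,\mathrm{Id}\in\kappa\,\mathcal C_\epsilon\}.$$
This is a continuous function of $(B,\kappa,\epsilon)$. By interlacing of eigenvalues and strict monotonicity, $m>0$ whenever $K_\epsilon(A)\geq\kappa$. Since $K$ vanishes on the boundary of the cone, compactness gives:

$(*)$ at a boundary point, an upper bound for $|A|$ implies a positive lower bound for $m$.

Likewise, the function $m$ of $\hat\Sigma$ is at least some $\hat m>0$ independent of $\epsilon$.

We claim that $m$ is bounded below on $\partial S\times[0,T]$. Let its minimum $m_0$ be attained at $(q_0,t_0)$, with $q_0\in G'$. We may assume that $m_0\leq\hat m/2$ and, by $(*)$, that $t_0\geq\tau$. For a stationary solution we simply take $t_0=\tau=1$.

Fix an orthonormal frame $(e_k)$ of $TG$. The set $\kappa\,\mathcal C_\epsilon$ has a supporting hyperplane at $B(q_0,t_0)-m_0\mathrm{Id}$. This gives a constant matrix $P\geq0$ of trace 1 and a number $\sigma=\inf_{B'\in\mathcal C_\epsilon}\operatorname{tr}(PB')\in[0,C]$ such that
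$$\operatorname{tr}(PB)\geq m+\sigma\kappa\geq m_0+\sigma\kappa=:\chi\quad\text{on }G\times[0,T],$$
with equality at $(q_0,t_0)$. Now $\operatorname{tr}(PB)=\langle Y,N\rangle$, where $Y=-\sum P_{kl}(\overline\nabla_{e_k}e_l)^\perp$ and $\perp$ denotes the component normal to $\hat X(G)$. Extend $Y$ to $W$. Lemma 5.1 then gives
$$A_{\nu\nu}\langle Y,\nu\rangle\geq-C\quad\text{at }(q_0,t_0).$$
At this point $\langle Y,N\rangle=\chi$, whilst $\langle Y,\hat N\rangle\geq\hat m+\sigma\kappa\geq\chi+\hat m/2$. By Lemma 3.1(ii),
$$-\sin\alpha\,\langle Y,\nu\rangle\geq\hat m/2+(1-\cos\alpha)\chi\geq\hat m/2.$$
Thus $\langle Y,\nu\rangle\leq-\hat m/2$, and $A_{\nu\nu}\leq C$ at $(q_0,t_0)$. The claim $m_0\geq c$ now follows from $(*)$.

By compactness, there is a uniform $R$ such that $K_\epsilon((B-\frac c2\mathrm{Id})\oplus R)>\kappa$ on $\partial S\times[0,T]$. For $t\geq\tau$, the bound on the mixed terms gives $A\geq(B-\frac c2\mathrm{Id})\oplus(A_{\nu\nu}-C)$. Since $K_\epsilon(A)=\kappa$, it follows that $A_{\nu\nu}\leq R+C$. $\square$

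## 6 - The Regularised Problem.

We use two standard facts about equations $\partial_tf=\mathcal F(x,f,Df,D^2f)$, with $\mathcal F$ smooth and with smooth Dirichlet data (see [4] and [6]).

(P1) Suppose that the equation is parabolic at a smooth initial datum and is satisfied on the boundary at $t=0$. Then there is a short-time solution of class $C^{2+\gamma,1+\gamma/2}$, smooth up to the boundary for $t>0$.

(P2) Suppose that $\mathcal F$ is concave in $D^2f$, and that the spatial 2-jet of a solution stays in a compact set on which the equation is parabolic. Then all derivatives of the solution are locally bounded a priori, up to the lateral boundary. This is the Evans–Krylov estimate, Krylov's boundary estimate and Schauder theory.

By (3.1), the flow (5.1) is an equation of this type for local graphs, and is concave in $D^2f$.

**Proposition 6.1**

*Let $\epsilon\in(0,\epsilon_0]$. Suppose that $\Sigma'$ is reached from $\hat\Sigma$ by an admissible descent, and that $K_\epsilon(\Sigma')>\kappa$. Then an admissible descent leads from $\Sigma'$ to a hypersurface with $K_\epsilon=\kappa$.*

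**Proof:** In this proof, constants may depend on $\epsilon$ and $\Sigma'$.

*Step 1: starting the flow.* Let $(y,d)$ be Fermi coordinates about $\partial S$ in $\Sigma'$. Define $a(y)>0$ by $K_\epsilon(A-a\,\nu\otimes\nu)=\kappa$. Let $\beta\geq0$ be a cut-off function, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set
$$\chi(s)=(1-e^{-s})\beta(s/R),\qquad\tilde\chi(s)=s^2\beta(s),$$
with $R$ so large that $\chi''>-1$ for $s>0$. Consider
$$f=\eta^2\big(a(y)\chi(d/\eta)+b(y)\tilde\chi(d/\eta)\big).$$
The 2-jet of $f$ on $\partial S$ involves no derivatives of $b$. The implicit function theorem therefore gives a smooth $b=O(\eta)$ such that $K_\epsilon(\Sigma'_f)=\kappa$ on $\partial S$. For small $\eta$, $f\geq0$.

As $\eta\to0$, the function $K_\epsilon(\Sigma'_f)-\kappa$ converges in $C^1$, in the variables $y$ and $s=d/\eta\in[0,2R]$, to
$$K_\epsilon\big(A(y)+a(y)\chi''(s)\,\nu\otimes\nu\big)-\kappa(y).$$
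This limit is positive for $s>0$, and has positive $s$-derivative at $s=0$. Hence $K_\epsilon(\Sigma'_f)\geq\kappa$ for small $\eta$.

By (P1), the flow starts from $\Sigma'_f$. The initial datum is a subsolution, so the graph function is non-decreasing in time by the comparison principle. Let $\Sigma_0$ be the solution at a small positive time. Since $\|f\|_{C^1}=O(\eta)$ and $\|f\|_{C^2}=O(1)$, a linear descent leads from $\Sigma'$ to $\Sigma_0$.

We now have a smooth solution starting at $\Sigma_0$, defined on a maximal interval $[0,T)$. By (5.3) and the maximum principle, $v\geq0$ throughout, so this is an admissible descent. By (2.5), $A\geq c$ and $\mathcal T\leq C$. All quantities are bounded on a fixed initial interval $[0,\tau]$.

*Step 2: the speed is bounded.* Suppose that $V=v(q_0,t_0)$ is the maximum of $v$ over $S\times[0,t_0]$ and is large, so that $t_0\geq\tau$. Let $t_1=t_0-\eta/V$, where $\eta>0$ is a small constant. Between times $t_1$ and $t_0$, points move by at most $\eta$.

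We claim that there are compact domains $U_t\subseteq S$, for $t\in[t_1,t_0]$, a point $o\in M$, and a function $\zeta$ on $M$ bounded in $C^2$, such that
$$u:=u_o\geq2c\ \text{ on }U_t,\qquad\zeta\leq0\ \text{ on the frontier of }U_t,\qquad q_0\in U_{t_0},\quad\zeta(q_0,t_0)\geq c.$$
If $q_0$ is within distance $r$ of $\partial S$ at time $t_0$, we take a cap and $\zeta=\ell+\delta$.

Otherwise we use Lemma 4.2, recalling that intrinsic distances do not increase with time. At time $t_1$, choose $q'$ at distance $r_0/2$ from $q_0$, and set $o=X_{t_1}(q')$. Let $U_t=U$ be the closed ball of small radius $r_2$ about $q_0$ at time $t_1$. For $q\in U$ and $t\in[t_1,t_0]$,
$$r_0\geq d_t(q,q')\geq\operatorname{dist}(X_t(q),X_t(q'))\geq cr_0^2/4-r_2-2\eta.$$
For $r_2$ and $\eta$ small, Lemma 4.2 at time $t$ therefore bounds $u_{X_t(q')}(q)$ below, and hence also $u_o(q)$. On $\partial U$, the distance in $M$ to $X_{t_0}(q_0)$ is at least $cr_2^2-2\eta\geq cr_2^2/2=:\rho$. We take $\zeta=\rho^2-\operatorname{dist}(\cdot,X_{t_0}(q_0))^2$. This proves the claim.

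Now consider the maximum over these domains of
$$\Phi=\zeta\sqrt{t-t_1}\;\frac{v}{u-c}.$$
It is attained at an interior point with $t>t_1$, since $v=0$ on $\partial S$. There $\nabla\log\Phi=0$ and $\mathcal L\log\Phi\leq0$. Using (5.2), (5.3) and the bound $\sum F_i|u_i|\leq C(1+K_\epsilon)$, we obtain
$$0\geq\frac{c}{u-c}\mathcal A-\frac{C(1+K_\epsilon)}{\zeta}-\frac C{\zeta^2}-\frac1{2(t-t_1)}.$$
Since $\mathcal A\geq K_\epsilon^2/\mathcal T\geq\epsilon K_\epsilon^2$ and $v\leq K_\epsilon$, this gives $\Phi\leq C$. Evaluating at $(q_0,t_0)$ yields $\sqrt{\eta V}\leq C$.

*Step 3: the curvature is bounded.* Proposition 5.2 bounds $|A|$ on the boundary. At an interior space-time maximum of $\lambda_1$ with $\lambda_1\geq1$, (5.4) gives $\kappa\lambda_1\leq\mathcal A+C$. Since $K_\epsilon$ and $\mathcal T$ are bounded, Lemma 2.1 gives $\mathcal A\leq C+\kappa\lambda_1/2$. Thus $\lambda_1\leq C$.

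*Step 4: convergence.* The shape operator stays in a compact subset of the positive cone. By this and Lemma 4.1, the flow is locally a graph over space-time domains of uniform size, both in the interior and at the boundary. By (P2), all derivatives of $A$ are uniformly bounded, and so $T=\infty$. Since $\int_0^\infty\!\int v<\infty$, there are times $t_j\to\infty$ at which $\int v\to0$. Lemma 4.3 completes the proof. $\square$

## 7 - Estimates in the Interior.

In this section $\Sigma$ is reached from $\hat\Sigma$ by an admissible descent, and satisfies $K_\epsilon(\Sigma)=\kappa$ for some $\epsilon\in(0,\epsilon_0]$. Constants are independent of $\epsilon$ and $\Sigma$.

Suppose that $\psi$ is smooth, and that $\log\lambda_1+\psi$ has an interior local maximum at which $\lambda_1\geq1$. Extend $e_1$ by radial parallel transport. Then $\log\langle Ae_1,e_1\rangle+\psi$ also has a local maximum there. By the Codazzi equation and (5.4),
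$$(\nabla_1A)_{1i}=-\lambda_1\psi_i+O(1),\tag{7.1}$$
$$0\geq\kappa\lambda_1-\mathcal A-C\mathcal T+\mathcal L\psi-\sum F_i\psi_i^2+\mathcal Q/\lambda_1.\tag{7.2}$$

**Proposition 7.1**

*Let $\zeta$ be smooth and strictly convex near a compact set $\Omega'\subseteq M$. There are $\beta$ and $C$ with the following property. If $U\subseteq S$ is compact, $X(U)\subseteq\Omega'$, and $\zeta\leq0$ on the frontier of $U$, then $\zeta^\beta\lambda_1\leq C$ on $U\cap\{\zeta>0\}$.*

**Proof:** Let $\psi=\beta\log\zeta$, with $\beta\geq4$, and consider the maximum of $\log\lambda_1+\psi$. By Proposition 5.2, we may assume that it is interior and that $\lambda_1\geq1$. By (5.2),
$$\mathcal L\psi-\sum F_i\psi_i^2\geq\frac\beta\zeta(c\mathcal T-C)-\frac54\sum F_i\psi_i^2.$$
Let $J=\{i:F_i\geq4F_1\}$. By (2.2) and (7.1),
$$\frac{\mathcal Q}{\lambda_1}\geq\frac3{2\lambda_1^2}\sum_{i\in J}F_i(\nabla_1A)_{1i}^2\geq\frac54\sum_{i\in J}F_i\psi_i^2-C\mathcal T.$$
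For $i\notin J$, we have $F_i\leq4F_1\leq4\kappa/\lambda_1$. Fixing $\beta$ large enough to absorb the terms $C\mathcal T$, we deduce from (7.2) that
$$0\geq(\kappa\lambda_1-\mathcal A)+\frac{c\mathcal T-C_0}{\zeta}-\frac C{\zeta^2\lambda_1}.$$
If $c\mathcal T\geq2C_0$, then (2.3) gives $\zeta\lambda_1\leq C$. Otherwise $\mathcal T$ is bounded, so Lemma 2.1 gives $\kappa\lambda_1-\mathcal A\geq\kappa\lambda_1/2-C$. Again $\zeta\lambda_1\leq C$, and the result follows. $\square$

**Lemma 7.2**

*For a sufficiently small fixed $s>0$, the map $\tilde X=\exp(sN)$ is an immersion whose second fundamental form is bounded by $C$. The distance $\tilde d$ to $\partial S$ in its induced metric $\tilde g$ satisfies $\tilde d\leq C$.*

**Proof:** In parallel frames along the normal geodesics, the Jacobi equation gives
$$d\tilde X=(\mathrm{Id}+O(s^2))(\mathrm{Id}+sA),\qquad\tilde A=A(\mathrm{Id}+sA)^{-1}+O(s),\tag{7.3}$$
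uniformly over all $A>0$. Thus $\tilde X$ is an immersion and $|\tilde A|\leq C$. Moreover, when $\operatorname{tr}A\geq h$ and $s$ is small,
$$\operatorname{tr}\tilde A\geq\frac h{1+sh}-O(s)>0.$$

Apply this along the admissible descent from $\hat\Sigma$ to $\Sigma$. By Gauss's lemma, $\tilde X_t$ moves inwards with normal speed $v$. The interior term in the first variation of its area is therefore non-positive. The boundary term is bounded by the rate at which $\tilde X_t(\partial S)$ sweeps out the tube of radius $s$ about the boundary. By Lemma 3.1(ii), this sweeping is monotone and through an angle less than $\pi$. The area of $\tilde X$ is thus bounded.

Since $|\tilde A|\leq C$, any $\tilde g$-ball of small fixed radius which avoids $\partial S$ has area at least $c$. Placing disjoint balls along a shortest path to $\partial S$, we obtain $\tilde d\leq C$. $\square$

**Proposition 7.3**

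*Under any one of the hypotheses (a), (b) and (c) of Theorem 1.2, $|A|\leq C$ on $\Sigma$.*

**Proof:** (a) Add a constant to the strictly convex function to make it positive on $\Omega$. Then apply Proposition 7.1 with $U=S$.

(b) By Proposition 5.2, it suffices to consider an interior maximum of $\lambda_1$. There (7.2), with $\psi=0$, and (2.3) give $\lambda_n(\lambda_1-\lambda_n)\leq C$. Since $\lambda_n\leq C$, we have $\lambda_1\lambda_n\leq C^2$ for some $C$, and so
$$\kappa\leq K(A)\leq\lambda_1\,\omega_K\big(\sqrt{\lambda_n/\lambda_1}\big)\leq\lambda_1\,\omega_K(C/\lambda_1).$$
The right side tends to 0 as $\lambda_1\to\infty$. Hence $\lambda_1$ is bounded.

(c) Proposition 7.1, applied to the caps with $\zeta=\ell+\delta$, bounds $\lambda_1$ within distance $r$ of $\partial S$. Let $q$ be a maximum of
$$\log\lambda_1+C_2e^{-C_1\tilde d},$$
where $C_1$ and $C_2$ will be chosen below. It suffices to bound $\lambda_1(q)$. We may assume that $\lambda_1(q)\geq1$ and that $d(q,\partial S)>r$. By (7.3), $\tilde d(q)\geq r/2$.

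Choose $q'$ on a shortest $\tilde g$-path from $q$ to $\partial S$, at a small fixed distance from $q$. Set $\bar d=\tilde d(q')+\operatorname{dist}_{\tilde g}(q',\cdot)$. This function is smooth near $q$, satisfies $\bar d\geq\tilde d$, and agrees with $\tilde d$ at $q$. With respect to $\tilde g$, it has unit gradient and, by Lemma 7.2, bounded Hessian. Thus (7.1) and (7.2) hold at $q$ with $\psi=C_2e^{-C_1\bar d}$.

Let $\mathcal S=\mathcal T+\mathcal A=\sum F_i(1+\lambda_i^2)$. Since $\tilde X$ is a fixed smooth function of $(X,N)$, (5.2) gives $|\mathcal L\tilde X|\leq C\mathcal S$. By the chain rule and (7.3),
$$|\mathcal L\bar d|\leq C\mathcal S,\qquad c\min_iF_i(1+\lambda_i^2)\leq\sum F_i\bar d_i^2\leq C\mathcal S.\tag{7.4}$$
Let $c_1>0$ be so small that (T1) and (T2) apply to $A/\kappa$ whenever $\lambda_n\leq c_1$.

Suppose first that $\lambda_n(q)\leq c_1$. By (T1) and (7.4),
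$$\mathcal L\psi\geq\psi\,(cC_1^2-CC_1)\,\mathcal S.$$
The matrix $Z=\nabla_1A-(\kappa_1/\kappa)A$ lies in $\ker DK_\epsilon$, and $\mathcal Q=-D^2K_\epsilon(Z,Z)$ by homogeneity. By (7.1), $Z_{1i}/\lambda_1=-\psi_i+O(1)$. Hence (T2) gives
$$\mathcal Q/\lambda_1-\sum F_i\psi_i^2\geq-C\sum F_i|\psi_i|\geq-CC_1\psi\,\mathcal S.$$
From (7.2) and (2.3), we obtain $\psi\,(cC_1^2-CC_1)\leq C$, where $c$ and $C$ do not depend on $C_1$ or $C_2$. Choose $C_1$ so that the bracket is at least 1. Since $\tilde d$ is bounded, we may then choose $C_2$ so large that this inequality is impossible.

It follows that $\lambda_n(q)>c_1$. Now (7.2), (2.3) and (7.4) give
$$c\,\mathcal T(\lambda_1-C)\leq C\mathcal S.$$
By Lemma 2.1, $\mathcal S\leq C_\eta\mathcal T+\eta\mathcal T\lambda_1$ for every $\eta>0$. Taking $\eta$ small, we obtain $\lambda_1(q)\leq C$. $\square$

## 8 - The Plateau Problem.

**Proof of Theorem 1.2:** If $K(\hat\Sigma)=\kappa$ identically, there is nothing to prove. Otherwise, we first make the barrier strict.

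The linearisation of $f\mapsto K(\hat\Sigma_f)-\kappa$ at $f=0$ has the form $Lf+bf$, where $L=\operatorname{tr}(DK_{\hat A}\nabla^2)$. Let $b_0=\sup|b|$, and let $\chi\geq0$ be a non-zero smooth function supported in $\{K(\hat\Sigma)>\kappa\}$. Solve
$$(L-b_0)f=\eta-\chi,\qquad f|_{\partial S}=0.$$
When $\eta=0$, the solution is positive in the interior and has positive inward derivative on $\partial S$, by Hopf's lemma. Thus $f\geq0$ for small $\eta>0$. Off the support of $\chi$, we then have $Lf+bf\geq\eta$. Hence $K(\hat\Sigma_{sf})>\kappa$ everywhere for small $s>0$. A linear descent leads to this hypersurface, so we may assume that $K(\hat\Sigma)>\kappa$.

Let $\epsilon_j=\epsilon_0/j$, for $j\geq1$. By Proposition 6.1, an admissible descent leads from $\hat\Sigma$ to a hypersurface $\Sigma_1$ with $K_{\epsilon_1}(\Sigma_1)=\kappa$. If $K_{\epsilon_j}(\Sigma_j)=\kappa$, then $K_{\epsilon_{j+1}}(\Sigma_j)>\kappa$. We may therefore continue, obtaining admissible descents from each $\Sigma_j$ to some $\Sigma_{j+1}$ with $K_{\epsilon_{j+1}}(\Sigma_{j+1})=\kappa$.

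By Proposition 7.3, the shape operators of the $\Sigma_j$ are uniformly bounded. Since $K(\Sigma_j)\geq\kappa$, they lie in a compact subset of the positive cone, on which $K_{\epsilon_j}$ converges smoothly to $K$. By (P2), applied to stationary solutions, all their derivatives are uniformly bounded. Lemma 4.3 now shows that $\Sigma_j$ converges smoothly to an LSC hypersurface $\Sigma$ bounded by $\hat\Sigma$. It satisfies $K(\Sigma)=\kappa$. $\square$

**Proof of Theorem 1.1:** This follows from Lemma 2.2 and case (c) of Theorem 1.2. $\square$

## 9 - Counterexamples.

**Proof of Theorem 1.3(i):** Let $\hat\Sigma$ be the zone $|x_{n+1}|\leq1/2$ of the unit sphere, and consider any descent from it. On $\partial S$, the restriction of $A$ to $T\partial S$ is a positive multiple of the identity, namely
$$\tfrac2{\sqrt3}\sqrt{1-N_{n+1}^2}\;\mathrm{Id}.$$
In particular $N$ is never vertical there. By continuity, $\nu_{n+1}<0$ on the upper boundary component and $\nu_{n+1}>0$ on the lower one.

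Consider the minimum of $N_{n+1}$ over $S$.

- It is not attained on the upper component, since $N_{n+1}$ strictly decreases along the inward-pointing vector $A^{-1}\nu$.
- If it is attained in the interior, it equals $-1$, since $A$ is invertible.
- If it is attained on the lower component, it is at least $-1/2$, since $\partial_tN=(\partial_\nu v)\nu$ there.

By continuity in $t$, the minimum is always at least $-1/2$. By symmetry, $|N_{n+1}|\leq1/2$.

Every $\Sigma$ bounded by $\hat\Sigma$ therefore has $n-1$ principal curvatures no less than 1 along its boundary. Choose $\kappa$ so small that $(n-1)\arctan(1/\kappa)>\theta$. Then $R_\theta(\hat\Sigma)>\kappa$, and $R_\theta(\Sigma)>\kappa$ on $\partial S$ for every such $\Sigma$. $\square$

**Proof of Theorem 1.3(ii):** Parametrise the hyperboloid model of $\mathbb H^{n+1}$ by
$$(p,t)\mapsto(1-|p|^2)^{-1/2}(\cosh t,\sinh t,p),\qquad p\in\mathbb R^n,\quad|p|<1.$$
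Let $M$ be the quotient by $t\mapsto t+1$. The set $\gamma=\{p=0\}$ is a closed geodesic.

Let $\Pi$ be a hypersurface in the $p$-ball, with Euclidean unit normal $\mathbf n$, second fundamental form $\mathrm{II}$, and support function $\sigma=\langle p,\mathbf n\rangle$. The second fundamental form of $\Pi\times S^1$ in $M$ is
$$\frac{\mathrm{II}+\sigma\,dt^2}{\sqrt{(1-|p|^2)(1-\sigma^2)}}.\tag{9.1}$$
On $\{|p|\leq1/2\}$, the metric of $M$ is comparable to $|dp|^2+dt^2$.

Write $p=(y,z)\in\mathbb R^{n-1}\times\mathbb R$ and $r=|y|$. Define $\psi$ on $[0,1]$ by $\psi''=1/\omega_K$ and $\psi(0)=\psi'(0)=0$. By hypothesis, $\psi'$ is finite and bounded. Since $\psi''$ decreases from $+\infty$,
$$\psi'/r\geq\psi'',\qquad r\psi'-\psi\geq r^2\psi''/2,\qquad\psi/r^2\to\infty\ \text{ as }r\to0.$$
For $s>0$, let $P_s=\{z+\psi(r)=s\}\times S^1$. By (9.1), at points with $r>0$ and $|p|\leq1/2$, it has $n-1$ principal curvatures at least $c\psi''$, and the remaining one is at least $cr^2\psi''$. Hence
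$$K(P_s)\geq c\,\psi''\omega_K(r)=c,$$
where $c>0$ is independent of $s$.

Let $\hat\Sigma=\{|p|=1/2,\ z\geq-z_0\}\times S^1$, with $z_0<1/2$ so close to $1/2$ that $z+\psi(r)<0$ on its boundary. It is LSC by (9.1). Choose a constant $\kappa>0$ less than both $c$ and $K(\hat\Sigma)$. Suppose that a descent leads from $\hat\Sigma$ to $\Sigma$.

Away from $\gamma$, the function $\cosh\operatorname{dist}(\cdot,\gamma)$ is strictly convex. At an interior maximum over a hypersurface of the descent, its gradient is therefore a positive multiple of $N$. The maximum thus does not increase, and the descent stays in $\{|p|\leq1/2\}$.

Next, the descent never meets $\gamma$. Suppose that it first does so at a point $x$, which is necessarily interior. By strict convexity, some short arc of $\gamma$ starting at $x$ ends strictly on the outer side of the local sheet. At slightly earlier times, $x$ lies on that sheet or on its inner side, whilst the end of the arc is still on its outer side. The arc thus meets the earlier sheets, which is a contradiction.

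The ray $\{y=0,\ z\geq0,\ t=0\}$ starts on $\gamma$, avoids the boundary, and crosses $\hat\Sigma$ once transversally. By invariance of the intersection number modulo 2, it meets $\Sigma$ at a point with $z>0$.

The maximum $s$ of $z+\psi(r)$ over $\Sigma$ is therefore positive, and is attained at an interior point. There $r\neq0$, because $\Sigma$ is smooth and $\psi/r^2\to\infty$. At this point $\Sigma$ touches $P_s$ from its convex side, so $K(\Sigma)\geq K(P_s)\geq c>\kappa$. Thus no hypersurface bounded by $\hat\Sigma$ satisfies $K=\kappa$. $\square$

## 10 - Bibliography.

[1] Caffarelli L., Nirenberg L., Spruck J., Nonlinear second-order elliptic equations V. The Dirichlet problem for Weingarten hypersurfaces, *Comm. Pure Appl. Math.* **41** (1988), 47–70

[2] Guan B., Spruck J., The existence of hypersurfaces of constant Gauss curvature with prescribed boundary, *J. Differential Geom.* **62** (2002), 259–287

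[3] Guan B., Spruck J., Locally convex hypersurfaces of constant curvature with boundary, *Comm. Pure Appl. Math.* **57** (2004), 1311–1331

[4] Krylov N. V., *Nonlinear elliptic and parabolic equations of the second order*, Reidel, Dordrecht (1987)

[5] Labourie F., Un lemme de Morse pour les surfaces convexes, *Invent. Math.* **141** (2000), 239–297

[6] Lieberman G. M., *Second order parabolic differential equations*, World Scientific (1996)

[7] Liu J., Interior curvature estimate for curvature quotient equations on convex hypersurfaces, arXiv:2505.00360

[8] Lu S., Interior $C^2$ estimate for Hessian quotient equation in general dimension, arXiv:2401.12229

[9] Pogorelov A. V., *The Minkowski multidimensional problem*, Winston, Washington (1978)

[10] Qiu G., Zhou X., A priori interior estimates for special Lagrangian curvature equations, arXiv:2407.15159

[11] Schnürer O. C., Smoczyk K., Neumann and second boundary value problems for Hessian and Gauß curvature flows, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **20** (2003), 1043–1073

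[12] Sheng W., Urbas J., Wang X.-J., Interior curvature bounds for a class of curvature equations, *Duke Math. J.* **123** (2004), 235–264

[13] Smith G., Special Lagrangian curvature, arXiv:math/0506230

[14] Smith G., The non-linear Plateau problem in non-positively curved manifolds, arXiv:1004.0374

[15] Smith G., Compactness for immersions of prescribed Gaussian curvature II - geometric aspects, arXiv:1002.2982

[16] Smith G., The Plateau problem for convex curvature functions, arXiv:1008.3545

[17] Trudinger N. S., On the Dirichlet problem for Hessian equations, *Acta Math.* **175** (1995), 151–164

[18] Trudinger N. S., Wang X.-J., On locally convex hypersurfaces with boundary, *J. Reine Angew. Math.* **551** (2002), 11–32

[19] Tso K., Deforming a hypersurface by its Gauss–Kronecker curvature, *Comm. Pure Appl. Math.* **38** (1985), 867–882
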